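# DMT of Arbitrary Half-Duplex Networks: The Exact Amplify-and-Forward Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-source single-sink networks of single-antenna half-duplex relays under slow Rayleigh fading. Their diversity-multiplexing gain tradeoff (DMT) has been determined only for special topologies. We find the optimal DMT of amplify-and-forward (AF) relaying with bounded gains on every directed graph. Let $\lambda$ be the min-cut, and let $\mu$ be the smallest min-cut left after one relay is deleted. For $\lambda\ge3$, the tradeoff is the piecewise-linear curve through $(0,\lambda)$, $(\frac12,\min\{\frac\lambda2,\mu\})$ and $(1,0)$. For $\lambda\le2$, it is given by an optimization over the matching polytope.

We then characterize the networks in which some protocol, AF or not, achieves the linear DMT $\lambda(1-r)$. For $\lambda\ne2$, the condition is $2\mu\ge\lambda$. This decides when half-duplex operation reaches the full-duplex DMT in every network with a min-cut at the source or the sink. In particular, two or more relays and a direct link achieve the MISO bound by AF, whatever links join the relays.

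## I. Introduction

Sreeram, Birenjith and Kumar [1], [2] showed that the half-duplex constraint need not reduce the DMT of a multi-hop network. In [1], AF protocols reach the cut-set bound on $K$-parallel-path (KPP) networks in two main cases:

- the paths interfere, there is no direct link, and $K\ge3$ (KPP(I));
- there is a direct link, the paths do not interfere, and $K\ge4$ (KPP(D)).

They also achieve a linear DMT on fully-connected layered networks, which is optimal when there are fewer than four relaying layers. Networks with both interference and a direct link, called KPP(I,D), were left open.

Gharan, Bayesteh and Khandani [3] obtained the min-cut diversity in general networks, and the optimal DMT of two-hop networks without a direct link. With a direct link, the optimal AF tradeoff for one relay is due to Azarian, El Gamal and Schniter [4]. Yang and Belfiore [5] asked whether slotted AF can reach the MISO bound, and showed that it can when the relays are isolated from one another. Pawar, Avestimehr and Tse [6] reached that bound by quantize-map-and-forward (QMF), for one relay or for isolated relays. QMF also settles all full-duplex networks [7]. For half-duplex networks it leaves open the choice of schedule; see [8].

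In this paper the topology is arbitrary.

### A. Network Parameters

A network is a directed graph $G=(V,E)$ without parallel arcs, with source $s$ and sink $t$. The other vertices are relays. A bidirectional link counts as two arcs, and arcs into $s$ or out of $t$ are discarded. Paths and flows run from $s$ to $t$, and at least one path exists. We write $|f|$ for the value of a flow $f$. The *throughput* of a relay is the flow through it.

**Definition 1.** Let $\lambda$ be the least number of arcs separating $s$ from $t$. Let $\mu$ be the minimum of this number over the networks $G-v$, where $v$ is a relay. If there is no relay, put $\mu=\lambda$.

**Definition 2.** A *matching* is a set of vertex-disjoint arcs. Let $\mathcal F$ be the set of flows lying in the convex hull of the indicator vectors of matchings. Put
$$\phi(G)=\max_{f\in\mathcal F}|f|,\qquad D(r)=\max_{f\in\mathcal F,\ f\neq0}\frac{(|f|-r)^+}{\|f\|_\infty}.$$

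A flow in $\mathcal F$ has value at most $1$ and throughputs at most $\frac12$. Removing a directed cycle from it leaves it in $\mathcal F$.

### B. Setting and Channel Model

The model is that of [1]. The arcs carry independent quasi-static $\mathcal{CN}(0,1)$ coefficients $h_e$. A listening node hears the sum of its transmitting in-neighbors, weighted by these coefficients, plus unit Gaussian noise. A relay cannot listen and transmit in the same slot. Each node has power $\rho$ in every fading block, and the rate is $r\log\rho$ with $0<r<1$. The DMT of a protocol is its outage exponent.

An *AF protocol* runs for a fixed number of slots. Each relay transmits linear combinations of its earlier samples, with coefficients bounded by a constant. This includes the unit-gain protocols of [1], but not gains that grow without bound as a link fades.

Let $d_{\rm AF}(r)$ be the supremum of the DMT over AF protocols, and $d(r)$ the supremum over all protocols. Our upper bounds allow every node to know all coefficients. In our constructions the schedules are fixed in advance and the AF relays use no channel knowledge.

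### C. Certain Results from the Literature

A *state* is the set $S$ of transmitting nodes, with $s\in S$ and $t\notin S$. For a cut with source side $\Omega$, let $H_{\Omega,S}$ be the channel matrix from $\Omega\cap S$ to $\Omega^c\setminus S$. For a distribution $p$ on states, put
$$C_p=\min_\Omega\sum_S p(S)\log\det(I+\rho H_{\Omega,S}H_{\Omega,S}^\dagger).$$

**Lemma I.1** ([7, Sec. VIII], [9]). Up to additive constants independent of $h$ and $\rho$, no protocol exceeds the rate $\max_pC_p$, and QMF with a fixed schedule $p$ achieves $C_p$ without channel knowledge at the transmitters. With full-duplex relays, the optimal DMT is the least DMT of a cut matrix.

**Lemma I.2** (Edmonds [10]). A vector $g\ge0$ on the arcs is a convex combination of matchings if and only if the arcs at each vertex have total weight at most $1$, and the arcs inside each odd vertex set $U$ have total weight at most $(|U|-1)/2$.

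We also use the max-flow min-cut theorem with vertex capacities, and the integrality of flow polytopes and bipartite matching polytopes.

### D. Results

The principal results are as follows (see Table I).

1. Every network has $d_{\rm AF}(r)=D(r)$. For $\lambda\ge3$, this is $\lambda(1-r)$ if $2\mu\ge\lambda$, and $\max\{2\mu(1-r),\,\lambda-2(\lambda-\mu)r\}$ otherwise.
2. The bound $d(r)\ge\lambda(1-r)$ holds for all $r$ if and only if $2\mu\ge\lambda$ and $\phi(G)=1$. The second condition follows from the first unless $\lambda=2$.
3. Every KPP(I,D) network achieves the cut-set bound.
4. On fully-connected layered networks, no AF protocol improves on [1]. With four relaying layers, the cut-set bound can be out of reach of every protocol.

**Table I. Principal results**

| Network | Result | Protocol | Reference |
|---|---|---|---|
| Arbitrary | $d_{\rm AF}=D$ | AF | Theorem IV.5 |
| Arbitrary | Exact criterion for $d\ge\lambda(1-r)$ | AF or QMF | Theorem V.1 |
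| Min-cut at $s$ or $t$ | Exact criterion for full-duplex DMT | AF or QMF | Corollary V.2 |
| KPP(I,D) | $d=(K+1)(1-r)$ | AF if $K\ge2$ | Corollary V.3 |
| Fully-connected layered | $d_{\rm AF}=\lambda(1-r)$ | AF | Corollary V.4 |

We take from [1] the description of schedules by edge colorings and the use of triangular structure against interference. Ezzeldin, Cardone, Fragouli and Caire [11] applied Edmonds' polytope to interference-free half-duplex networks. Time-varying relay phases appear in [3] and [12]. The main new step is to construct, on any graph, schedules for which interference cannot make the channel determinant small too often.

### E. Outline

Section II proves the upper bounds. Section III turns schedules into AF protocols. Section IV determines the AF tradeoff, and Section V compares half-duplex with full-duplex operation. Two constructions are deferred to the appendices.

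## II. Upper Bounds on the DMT

### A. AF Protocols

**Theorem II.1.** Every network satisfies $d_{\rm AF}(r)\le D(r)$.

*Proof.* Fix $0<r'<r$. Every $f\in\mathcal F$ has $|f|-D(r')\|f\|_\infty\le r'$. By the minimax theorem there is $\alpha\ge0$ with $\sum_e\alpha_e=D(r')$ and
$$|f|-\sum_e\alpha_ef(e)\le r'\qquad\text{for all }f\in\mathcal F.$$
Consider the event that $|h_e|^2\le\rho^{-\alpha_e}$ for all $e$. Its probability has exponent $D(r')$.

Unfold a $T$-slot protocol in time, with one vertex for each transmission and each reception. By the Lindström–Gessel–Viennot lemma, each $k\times k$ minor of the transfer matrix is a signed sum over systems of $k$ disjoint paths in this acyclic graph. In each slot, the arcs of $G$ used by one system form a matching. Each term is therefore a bounded constant times $\prod_eh_e^{Tf(e)}$, where $f\in\mathcal F$ and $|f|=k/T$.

On our event, $\rho^k|\text{minor}|^2=O(\rho^{Tr'})$. The noise covariance is at least $I$ and the input covariance is at most $T\rho I$. By Cauchy–Binet, the mutual information is at most $Tr'\log\rho+O(1)$, so the protocol is in outage. Hence $d_{\rm AF}(r)\le D(r')$. The function $D$ is convex and therefore continuous on $(0,1)$, so we may let $r'\uparrow r$. ∎

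**Lemma II.2.** We have $D(r)\le\lambda(1-r)$. If $2\mu<\lambda$, then also $D(r)\le\max\{2\mu(1-r),\,\lambda-2(\lambda-\mu)r\}$.

*Proof.* Let $f\in\mathcal F$ and $c=\|f\|_\infty$. Then $|f|\le1$ and $|f|\le\lambda c$, which give $|f|-r\le\lambda(1-r)c$.

If $2\mu<\lambda$, some relay together with $\mu$ arcs separates $s$ from $t$, so $|f|\le\frac12+\mu c$. For $r\ge\frac12$, combine this inequality and $|f|\le1$ with weights $2(1-r)$ and $2r-1$. For $r\le\frac12$, combine it and $|f|\le\lambda c$ with weights $2r$ and $1-2r$. ∎

### B. Arbitrary Protocols

**Lemma II.3.** If $C\subseteq E$ and $r>\phi(G-C)$, then $d(r)\le|C|$.

*Proof.* Consider the event that $|h_e|^2\le1/\rho$ on $C$ and $|h_e|\le1$ elsewhere. Its exponent is $|C|$. Let $\nu(\Omega,S)$ be the largest size of a matching of $G-C$ from $\Omega\cap S$ to $\Omega^c\setminus S$. On this event, Cauchy–Binet bounds the corresponding log-determinant by $\nu(\Omega,S)\log\rho+O(1)$. By Lemma I.1, it suffices to show that for every $p$,
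$$\min_\Omega\sum_Sp(S)\nu(\Omega,S)\le\phi(G-C).\tag{1}$$

Form an auxiliary network with the vertices of $G$, uncapacitated, and a port $(v,S)$ of capacity $p(S)$ for every vertex and state. Join $u$ to $(u,S)$ when $u\in S$, and $(v,S)$ to $v$ when $v\notin S$. Join $(u,S)$ to $(v,S)$ when $(u,v)$ is an arc of $G-C$ leaving $S$. All these arcs are uncapacitated.

In state $S$, a flow is $p(S)$ times a fractional matching of a bipartite graph. The maximum flow is thus at most $\phi(G-C)$. Now delete a minimum cut of ports, and let $\Omega$ be the set of vertices of $G$ still reachable from $s$. In each state, the deleted ports cover all arcs of $G-C$ from $\Omega\cap S$ to $\Omega^c\setminus S$. There are therefore at least $\nu(\Omega,S)$ of them. This proves (1). ∎

## III. From Schedules to AF Protocols

### A. Triangular Schedules

**Definition 3.** A *schedule* gives nonnegative rational weights $w(\sigma)$ to matchings, such that the load $f=\sum_\sigma w(\sigma)\mathbf 1_\sigma$ is a flow with acyclic support and $f\le1$. Its *period* is $N=\sum_\sigma w(\sigma)$ and its *value* is $F=|f|$.

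Let $\Delta_\sigma$ be the determinant of the channel matrix from the tails of $\sigma$ to its heads, with $\Delta_\emptyset=1$. This matrix contains all interfering coefficients. Its determinant is a nonzero polynomial.

**Definition 4.** A *family* is a finite list of matchings. An arc $(u,v)$ of one member is *exposed* if no other member has both $u$ as a tail and $v$ as a head. The family is *$U$-triangular* if its arcs with tails in $U$ can all be removed one at a time, each being exposed when it is removed.

**Definition 5.** A schedule is *triangular* if the tails of its arcs can be partitioned into blocks $U_1,\dots,U_b$ with the following property for every $i$. Delete the arcs with tails in later blocks. Then the weights of the matchings having a tail in $U_i$ form a convex combination of $U_i$-triangular families. Here a family gives weight one to each member, and may be empty.

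**Lemma III.1.** For a triangular schedule and $0<\theta<1$,
$$\mathbb E\prod_\sigma|\Delta_\sigma|^{-2\theta w(\sigma)}<\infty.$$
Also, $\mathbb E|\Delta_\sigma|^{-2\theta}<\infty$ for every single matching $\sigma$.

*Proof.* If $h$ is $\mathcal{CN}(0,1)$, then $\mathbb E|ah+a'|^{-2\theta}\le c_\theta|a|^{-2\theta}$, uniformly in $a'$.

Suppose $e\in\sigma$ is exposed in a family. Among the determinants of the family only $\Delta_\sigma$ involves $h_e$, and it is affine in $h_e$ with slope $\pm\Delta_{\sigma\setminus e}$. Averaging $\prod|\Delta|^{-2\theta}$ over $h_e$ therefore replaces $\sigma$ by $\sigma\setminus e$, at the cost of a factor $c_\theta$. This already proves the claim for one matching.

For a $U$-triangular family, averaging over all coefficients leaving $U$ removes all arcs with tails in $U$, at a constant cost. By Hölder's inequality, applied conditionally on the other coefficients, the same holds for a convex combination of such families. Apply this to $U_b,\dots,U_1$ in turn. ∎

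### B. The Protocol

**Theorem III.2.** If a triangular schedule has period $N$ and value $F$, then $d_{\rm AF}(r)\ge F-Nr$.

*Proof.* Choose $q$ so that all $qw(\sigma)$ are integers. A *round* has $qN$ slots, of which $qw(\sigma)$ are labeled $\sigma$. Decompose $qf$ into $qF$ paths. For each arc, pair its occurrences on these paths with the slots whose labels contain it.

In each of the rounds $1,\dots,J$, launch one symbol on each path. A symbol launched in round $j$ crosses the $\ell$th arc of its path in round $j+\ell-1$, in the paired slot. The tail of that arc transmits and its head listens. A relay forwards the sample it received for that symbol, multiplied by a common phase $z$.

With $n=|V|$, such a *run* takes $T=qN(J+n)$ slots and carries $k=qFJ$ symbols. Let $\sigma_\tau$ be the matching active in slot $\tau$, and put $\Pi=\prod_\tau\Delta_{\sigma_\tau}$. Outside at most $2n$ rounds, $\sigma_\tau$ is the label of its slot. By Lemma III.1 and Hölder's inequality,
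$$\mathbb E|\Pi|^{-2\theta/\beta}<\infty,\qquad\beta=qJ+2nqN.\tag{2}$$

Let $\Gamma$ be the matrix from all transmitted symbols to all received samples. It is block diagonal over slots, so $\det\Gamma=\pm\Pi$. Partition its rows into sink and relay samples, and its columns into source and relay symbols. Index each relay symbol by the sample it forwards. The $k\times k$ transfer matrix is
$$H(z)=\Gamma_{11}+z\Gamma_{12}(I-z\Gamma_{22})^{-1}\Gamma_{21}.$$
Causality makes $\Gamma_{22}$ nilpotent, so
$$\det H(z)=\det\begin{pmatrix}\Gamma_{11}&-z\Gamma_{12}\\ \Gamma_{21}&I-z\Gamma_{22}\end{pmatrix}.$$
This is a polynomial in $z$ with leading coefficient $\pm\Pi$. Its degree $\eta$ is the number of relay samples.

Make $Q>\eta+1$ runs, one for each $Q$th root of unity $z$. Each zero of the polynomial is at distance less than $\sin(\pi/Q)$ from at most one of these roots. In at least $Q-\eta$ runs, therefore,
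$$|\det H(z)|\ge|\Pi|\sin^\eta(\pi/Q).$$

The event $\|h\|>\log\rho$ is rarer than any power of $\rho$. Outside it, the noise covariance is bounded by a power of $\log\rho$. Reducing the source power by such a factor also meets the relay power constraints; on the exceptional event the relays may clip. With i.i.d. Gaussian inputs, the total mutual information is then at least
$$(Q-\eta)\bigl(k\log\rho+\log|\Pi|^2-O(\log\log\rho)\bigr).$$
Outage means that it is below $rQT\log\rho$. By (2) and Markov's inequality, the outage exponent is at least
$$\frac\theta\beta\Bigl(k-\frac{rQT}{Q-\eta}\Bigr).$$
Let $Q\to\infty$, then $J\to\infty$ and $\theta\to1$. ∎

**Remark 1.** As in [1], the tradeoff is approached as the protocol length grows. Approximately universal codes [13] attain the outage exponent of each of these protocols.

### C. Safe Colorings

Take an integral acyclic flow with arc values at most one. We color its arcs with $N$ colors, processing the tails in a topological order. The *frontier* is the set of colored arcs whose heads are unprocessed. A color is *free* if it does not appear on the frontier. When $u$ is about to be processed, we use the following notation.

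- $R(u)$ is the set of colors entering $u$, and $A(u)$ is its complement.
- The *passing arcs* are the frontier arcs that do not enter $u$.
- $B(c)$ is the set of out-neighbors of $u$, in the flow, that are heads of passing arcs of color $c$.

**Definition 6.** An assignment of distinct colors from $A(u)$ to the $k$ out-arcs of $u$ is *safe* if the out-neighbors can be listed as $v_1,\dots,v_k$ so that the color $c_j$ of $(u,v_j)$ satisfies $B(c_j)\subseteq\{v_1,\dots,v_{j-1}\}$.

If every assignment is safe, the color classes are matchings. They also form a triangular family. To see this, remove the arcs in reverse order of their tails, and at each tail in the order $v_k,\dots,v_1$. When $(u,v_j)$ is removed, the other classes with tail $u$ are the $c_i$ with $i<j$, and none of them has $v_j$ as a head. Unit weights on the classes thus give a triangular schedule of period $N$.

**Lemma III.3.**

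(a) Any $k$ colors of $A(u)$ with $\sum|B(c)|<k$ can be assigned safely.

(b) Let $\Sigma=\sum_{c\in A(u)}|B(c)|$. A safe assignment exists if $k\le|A(u)|$ and $\Sigma<|A(u)|$. One also exists if $k<|A(u)|=\Sigma$ and some color is free.

*Proof.* For (a), some out-neighbor lies in none of the $k$ sets. List it last, and give its arc a color with the largest $|B(c)|$. If $k\ge2$, the remaining colors have sum less than $k-1$, and induction applies. Under either hypothesis of (b), the $k$ colors with the smallest $|B(c)|$ satisfy (a). ∎

## IV. Optimal DMT of AF Protocols

### A. Schedules of Value at Most Two

**Lemma IV.1.** Every schedule with $F\le2$ is triangular.

*Proof.* Order the support topologically and take single vertices as blocks. Fix $u$, let $y$ be the load leaving it, and delete the arcs with later tails. For a matching containing an arc $(u,v)$, call $v$ its *target*. Call the matching *blocked* if it has a second arc whose head comes after $u$. Such second arcs have total load $F-y$. The blocked matchings therefore have weight at most $\min\{y,F-y\}\le1$.

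Form a bipartite multigraph with one edge for each matching having tail $u$. The left end of the edge is the target. The blocked matchings share one right end, and each unblocked matching has its own. Every vertex has weighted degree at most one, so the weights are a convex combination of matchings of this multigraph.

Each of these gives a family with distinct targets and at most one blocked member. Remove the arc at $u$ from the blocked member first. The other arcs at $u$ are then exposed. ∎

### B. Schedules for $\lambda\ge3$

**Lemma IV.2.** If $2\mu<\lambda$, there is a triangular schedule with $F=\lambda$ and $N=2(\lambda-\mu)$.

*Proof.* Give the arcs capacity $1$ and the relays capacity $\lambda-\mu$. A cut with no relay has capacity at least $\lambda$. So does a cut with one relay, since it has at least $\mu$ arcs, and so does a cut with two or more relays. Hence there is an integral acyclic flow of value $\lambda<N$ with throughputs at most $N/2$.

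Give the source arcs distinct colors. A relay of throughput $k$ has $|A(u)|=N-k\ge k$, and only $\lambda-k<N-k$ passing arcs. Lemma III.3(b) applies at every step. ∎

The next two lemmas have $N=F$, so that there is no spare color.

**Lemma IV.3.** If $\lambda\ge3$ and $\mu=1$, there is a triangular schedule with $N=F=2$.

*Proof.* See Appendix A. ∎

**Lemma IV.4.** If $M=\min\{\lambda,2\mu\}\ge3$, there is a triangular schedule with $N=F=M$.

*Proof.* See Appendix B. ∎

### C. The Tradeoff

**Theorem IV.5.** Every network satisfies $d_{\rm AF}(r)=D(r)$. If $\lambda\ge3$, then
$$d_{\rm AF}(r)=\begin{cases}\lambda(1-r),&2\mu\ge\lambda,\\ \max\{2\mu(1-r),\ \lambda-2(\lambda-\mu)r\},&2\mu<\lambda.\end{cases}$$

*Proof.* For $\lambda\ge3$, Theorem III.2 and Lemmas IV.2–IV.4 show that $d_{\rm AF}$ is at least the displayed function. Theorem II.1 and Lemma II.2 show that $d_{\rm AF}\le D$ and that $D$ is at most this function.

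Now let $\lambda\le2$. Take a nonzero rational acyclic $f\in\mathcal F$, write it as a convex combination of matchings, and multiply the weights by $N=1/\|f\|_\infty$. The resulting schedule has value $N|f|\le\lambda\le2$, so it is triangular. Theorem III.2 gives $d_{\rm AF}(r)\ge(|f|-r)/\|f\|_\infty$. Such flows approach the maximum defining $D$, and Theorem II.1 gives the reverse inequality. ∎

*Example 1.* For one relay and a direct link, let the two paths carry $x$ and $y$. Lemma I.2 gives the constraint $x+2y\le1$. Thus $D(r)=\max\{1-r,2-3r\}$, in agreement with [4].

*Example 2.* Consider two isolated relaying paths of lengths $n_1<n_2$, with $\ell=n_1+n_2$ odd. The constraints are $x,y\le\frac12$ and $n_1x+n_2y\le(\ell-1)/2$. We may take $x\ge y$, and evaluating the corners of this region gives
$$d_{\rm AF}(r)=\max\Bigl\{2-\frac{2\ell r}{\ell-1},\ 2-\frac1{n_2}-2r,\ 0\Bigr\}.$$
For this network, [1] found the largest rate of an orthogonal protocol.

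## V. Half-Duplex Networks with Full-Duplex Performance

### A. A Necessary and Sufficient Condition

**Theorem V.1.** We have $d(r)\ge\lambda(1-r)$ for all $0<r<1$ if and only if $2\mu\ge\lambda$ and $\phi(G)=1$. For $\lambda\ne2$, the first condition implies the second. When both hold, AF suffices unless $\lambda=2$ and there is a direct link.

*Proof.* If $\phi(G)<1$, Lemma II.3 with $C=\emptyset$ gives $d(r)=0$ near $r=1$. If $2\mu<\lambda$, choose $\mu$ arcs $C$ that separate $s$ from $t$ together with one relay. Then $\phi(G-C)\le\frac12$, so $d(r)\le\mu<\lambda(1-r)$ for $r$ slightly above $\frac12$.

Conversely, suppose that $2\mu\ge\lambda$. For $\lambda\ge3$, apply Theorem IV.5; the schedule of Lemma IV.4 also shows that $\phi(G)=1$. For $\lambda=1$, the separating arc cannot touch a relay. It is thus a direct link, which achieves $1-r$ and gives $\phi(G)=1$.

Let $\lambda=2$ and $\phi(G)=1$. If there is no direct link, every arc touches a relay, so $\|f\|_\infty\le\frac12$ on $\mathcal F$. Hence $D(r)\ge2(1-r)$.

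If there is a direct link, we extend the argument of [6]. Choose a path $P$ through relays. Use two equally likely states, activating the odd and the even arcs of $P$ respectively, with the source transmitting in both. Every cut contains the direct link and an arc of $P$, so
$$C_p\ge\tfrac12\log(1+\rho|h_{st}|^2)+\tfrac12\min_{e\in P}\log(1+\rho|h_e|^2).$$
The right side has outage exponent $2(1-r)$, and Lemma I.1 applies. ∎

Call a min-cut *terminal* if its arcs all leave $s$ or all enter $t$.

**Corollary V.2.**

(a) A network with a terminal min-cut attains its full-duplex DMT for all $r$ if and only if $2\mu\ge\lambda$ and $\phi(G)=1$.

(b) An arbitrary network with $\lambda\ge3$ attains its full-duplex DMT for all $r$ by AF if and only if $2\mu\ge\lambda$ and some min-cut is terminal.

*Proof.* By considering its largest entry, a cut matrix with $j$ arcs has DMT at least $j(1-r)$. Equality holds for a single row or column. The full-duplex DMT is therefore at least $\lambda(1-r)$, with equality when a min-cut is terminal. This proves (a), and all of (b) except the need for a terminal min-cut.

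Suppose that $2\mu\ge\lambda$ and no min-cut is terminal. The arcs of a min-cut cannot all meet one relay, since $\mu>0$. So each min-cut contains two disjoint arcs. Lemma III.1, applied to their $2\times2$ minor, shows that its DMT is at least $2-r$. The full-duplex DMT is then at least $\min\{(\lambda+1)(1-r),2-r\}$. Near $r=1$ this exceeds $d_{\rm AF}(r)=\lambda(1-r)$. ∎

### B. KPP Networks

A KPP(I,D) network consists of $K$ internally disjoint relaying paths, arbitrary links between relays, and a direct link.

**Corollary V.3.** Every KPP(I,D) network has $d(r)=(K+1)(1-r)$. For $K\ge2$, this is achieved by AF. Without the direct link, the bound $K(1-r)$ is achievable for $K=2$ if and only if $\phi(G)=1$.

*Proof.* With the direct link, the source cut is a min-cut, $\lambda=K+1$, $\mu\ge K$ and $\phi(G)=1$. Without it and with $K=2$, we have $\lambda=2$ and $\mu=1$. Apply Theorem V.1 and Corollary V.2. ∎

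**Remark 2.** Paths of length two give the two-hop network with $K$ relays. For $K\ge2$, slotted AF thus reaches the MISO bound in the limit of long frames, with arbitrary links between the relays. This answers the question in [5] without the isolation hypothesis used in [5] and [6].

### C. Layered Networks

**Corollary V.4.** Every fully-connected layered network with at least two relays per layer has $d_{\rm AF}(r)=\lambda(1-r)$. For layer sizes $(5,2,2,5)$ and no links within layers, no protocol attains the full-duplex DMT for $\frac12<r<\frac35$.

*Proof.* The lower bound on $d_{\rm AF}$ is the layered-network theorem of [1]. The upper bound follows from Theorem II.1 and Lemma II.2.

In the example, one relay and two arcs separate $s$ from $t$. Hence $d(r)\le2$ for $r>\frac12$, by Lemma II.3. Five arc-disjoint paths join $s$ to each relay of the second layer, and each relay of the third layer to $t$. A cut with at most four arcs must therefore be the middle $2\times2$ hop, whose DMT is $4-3r$. The full-duplex DMT is at least $\min\{4-3r,5(1-r)\}$, which exceeds $2$ for $r<\frac35$. ∎

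**Remark 3.** The AF tradeoff is determined for every network, but $d(r)$ is not. If no min-cut is terminal, or if the conditions of Theorem V.1 fail, nonlinear relaying may do better than AF. Its optimal tradeoff in those cases remains open in general.

## Appendix A: Proof of Lemma IV.3

Give every arc and relay capacity one. Since $\lambda\ge3$ and $\mu=1$, the maximum flow is two. Call a union of two internally disjoint paths a *loop*. If some loop has even length, color it alternately and apply Lemma IV.1. Assume from now on that all loops are odd.

It suffices to find loops $Z,Z'$ such that each has at most $|U|-2$ arcs inside the vertex set $U$ of the other. Indeed, a loop has at most $|U|-1$ arcs inside any nonempty set $U$ other than its own vertex set. So $\frac14(\mathbf 1_Z+\mathbf 1_{Z'})$ satisfies Lemma I.2. Removing directed cycles and doubling the weights gives a schedule with $N=F=2$, which is triangular by Lemma IV.1.

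Choose $Z$ with the fewest vertices. Suppose that some loop $Z'$ misses a vertex of $Z$. Then each of the two loops misses a vertex of the other and has a vertex outside it, and the required counts follow.

Otherwise each relay of $Z$ lies on every loop, and hence in a minimum cut of the capacitated network. Let $X$ be the minimum cut closest to $s$. It contains a relay $v$, because $\lambda\ge3$. Nothing preceding $X$ belongs to a minimum cut, so $Z$ reaches $v$ by the arc $(s,v)$. For the same reason, some loop avoids this arc. That loop enters $v$ from a relay that precedes $X$ and is not on $Z$.

The same argument applies after the minimum cut $X'$ closest to $t$. Let $Z'$ follow the first new loop up to $X$, then $Z$ up to $X'$, and then the second new loop. The three parts lie in disjoint regions, so $Z'$ is a loop. It contains every vertex of $Z$, and it leaves $V(Z)$ on at least two separate stretches. Both counts again follow. ∎

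## Appendix B: Proof of Lemma IV.4

Give the arcs capacity $1$ and the relays capacity $M/2$. Every cut has capacity at least $M$, so there is an acyclic flow $f_0$ of value $M$. For even $M$ we take it integral and color it directly. For odd $M$ we cut it into segments and color integral flows in each. Put $m=\lfloor M/2\rfloor$.

### Step 1: Coloring a Frame

A *frame* is an integral acyclic flow of value $M$ with arc values at most one. It starts at $s$ or at a pair of vertices, and ends at $t$ or at a pair. Each internal vertex $u$ has throughput $k_u\le M/2$.

Pairs occur only for odd $M$, and the two vertices of a pair have degrees $m$ and $m+1$. The *overlap* of a pair is the number of colors common to their arcs. The initial and final pairs may share one vertex. We then represent that vertex by a bundle of parallel *dummy arcs* from an initial copy to a final copy.

**Lemma B.1.** In each of the following cases, a frame has a safe coloring with $M$ colors in which a final pair, if present, has overlap at least one.

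1. The frame starts at $s$.
2. It starts at a pair, has no dummy arcs, and has a prescribed initial overlap $j\in\{1,\dots,m\}$.
3. It has dummy arcs and a prescribed initial overlap $j\in\{0,\dots,m\}$. For $M=3$, we require $j$ to be one less than the number of dummy arcs.

At an initial pair, color the vertex of degree $m$ first. The other vertex takes $j$ of these colors and $m+1-j$ new ones. This can be done safely by Lemma III.3(a).

*Proof for $M=3$.* The frame consists of three internally disjoint paths, and every proper coloring with the prescribed overlap is safe. A path is *short* if it is a single arc, and *long* otherwise. A long path can be given any last color different from its first. If the initial overlap is one, we may choose which path from the vertex of degree two shares its first color with the remaining path.

Suppose that the frame ends at a pair, with $P_1,P_2$ ending at one vertex and $P_3$ at the other. We need $P_1,P_2$ to end in different colors, one of which is the last color of $P_3$.

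If $P_1,P_2$ are both short, the initial overlap is one. Let $P_3$ share its first color with one of them, so that their colors differ. Then $P_3$ keeps that color if it is short, and ends in the other one if it is long.

Otherwise we may assume that $P_1$ is long. If $P_3$ is long, end $P_1,P_2$ in different colors and end $P_3$ in one of these. If $P_3$ is short with color $c$, choose the start so that $P_1$ does not begin with $c$. When $P_2$ is short with color $c$, end $P_1$ in a color other than $c$. In every other case, end $P_1$ in $c$ and $P_2$ in another color.

If the frame runs from $s$ to $t$, at most one path is short. Permute the colors of the long paths cyclically. If it runs from a pair to $t$, reverse the arcs and use the case of a frame from $s$ to a pair. ∎

*Proof for $M\ge4$.* Call $u$ *heavy* if $k_u=M/2$. Let $L$ be the set of internal vertices whose only out-arc goes to $t$. Order the internal vertices topologically, with $L$ last. The frontier always has $M$ arcs, so some color is free exactly when some color is repeated.

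We maintain the following invariant just before each internal vertex $u\notin L$ is processed.

- **(G1)** If $u$ is not heavy, then some color is free or some passing arc ends outside the out-neighbors of $u$. For even $M$, no color occurs more than $M/2$ times on the frontier.
- **(G2)** If $u$ is heavy, then some passing arc has its color in $R(u)$, but the set of colors on the passing arcs is not $R(u)$.

The invariant holds initially. Starting from $s$, the first vertex has throughput one, and its passing arcs have $M-1\ge3$ different heads. Starting from a pair, there is a repeated color or a dummy arc, and no vertex is heavy.

Write $k=k_u$. There are $M-k=|A(u)|$ passing arcs, so the invariant and Lemma III.3(b) provide a safe assignment. Let $x$ be the next internal vertex.

*Case 1: $x$ is not heavy, or does not exist.* We find a safe assignment that leaves a color free and respects the multiplicity bound in (G1).

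If $u$ is heavy, any safe assignment works. By (G2), the passing arcs miss a color of $R(u)$, which becomes free. Also, at most $M/2-1$ of them have colors in $A(u)$, which gives the multiplicity bound.

Suppose that $u$ is not heavy, $M$ is even, and some color is on $M/2$ passing arcs. At least $M/2-1\ge k$ colors are then free. Use $k$ of these. The repeated color remains repeated.

In the remaining situation, every assignment respects the multiplicity bound. Suppose that a safe assignment leaves no color free. It must use only free colors, and each of the other $M-2k\ge1$ colors of $A(u)$ lies on exactly one passing arc.

Choose such a color $c$ and an out-neighbor $v$ that is not the head of its arc. This is clearly possible for $k\ge2$. For $k=1$, the out-neighbor is not $t$, so its in-degree is at most $\lceil M/2\rceil\le M-2$. It is therefore the head of at most $M-3$ of these $M-2$ arcs. Recolor $(u,v)$ with $c$ and list $v$ last. The assignment is safe, and $c$ is now repeated.

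*Case 2: $x$ is heavy.* Split the passing arcs at $u$ into those ending at $x$, denoted $E_1$, and the rest, denoted $E_2$. Take a safe assignment. Suppose first that afterwards no in-arc of $x$ shares a color with another frontier arc.

(a) Suppose that a color $c$ of $E_1$ lies in $A(u)$ and that $u$ has an out-neighbor $v\ne x$. The assignment does not use $c$, and $B(c)\subseteq\{x\}$. If $(u,x)$ is an arc, its color was free, so $x$ may be listed first. Recolor $(u,v)$ with $c$.

(b) Otherwise, either $x$ is the only out-neighbor of $u$, or all colors of $E_1$ lie in $R(u)$. Then $(u,x)$ is an arc, since otherwise $E_1$ would have $M/2$ distinct colors in $R(u)$, contrary to (G2). Hence $|E_1|=M/2-1$ and $|E_2|=M/2-k+1$.

Some color $c$ of $E_2$ lies in $A(u)$. If this failed with $k=1$, the color entering $u$ would occur $M/2+1$ times, contrary to (G1). If it failed with $k\ge2$, then $R(u)$ would contain the colors of $E_1$ and one further color from $E_2$. This would force $k=M/2$ and $|E_2|=1$, contrary to (G2).

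Give $(u,x)$ the color $c$ and list $x$ last. If $k\ge2$, give the other out-arcs free colors. There are at least $M-k-|E_2|=M/2-1\ge k-1$ of them.

We now have a safe assignment satisfying the first part of (G2) at $x$. If the second part fails, the new frontier has $M/2$ colors, each occurring twice. Then $u$ is not heavy. If it were, these colors would be $A(u)$, and no passing arc at $u$ would have a color in $R(u)$.

So some color is neither in $R(u)$ nor on the new frontier. Recolor one out-arc of $u$ with it, which preserves safety. Now $M/2+1$ colors appear, and $M/2-1\ge1$ of them are still shared. Thus (G2) holds at $x$.

*Ending at a pair.* Here $M\ge5$. As there are no parallel arcs apart from the dummy arcs, the frame has an internal vertex. Case 1 at the last such vertex leaves a repeated color, so the final overlap is at least one.

*Ending at $t$.* Once the vertices outside $L$ are processed, exactly $|L|$ colors are missing at $t$. We must distribute them over $L$, each vertex avoiding its incoming color. Any such distribution is safe. By Hall's theorem one exists unless all in-arcs of $L$ have the same color $c$ and $c$ is missing at $t$.

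If all internal vertices lie in $L$, two in-arcs of $L$ have a common tail and so have different colors. Otherwise, let $u$ be the last internal vertex outside $L$. If $|L|=1$, the exceptional situation has no repeated color, and Case 1 excludes it.

If it arises with $|L|\ge2$, then $u$ has exactly one arc $(u,x)$ into $L$, and possibly an arc to $t$. If it has both, exchange their colors. If it has only $(u,x)$, recolor this arc outside $R(u)\cup\{c\}$. Either change is safe, since $x$ has no other in-arc and $c$ is missing at $t$. The in-arcs of $L$ now have two colors. ∎

For even $M$, the flow $f_0$ is a frame from $s$ to $t$, and Lemma IV.4 follows. Let $M=2m+1$ from now on.

### Step 2: Cutting the Flow into Segments

Let $\Phi$ be the support of $f_0$. A *separating pair* consists of two relays that together meet every path of $\Phi$. Both have throughput $M/2$. No path meets both, since every path of $\Phi$ occurs in some path decomposition of $f_0$.

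Write $X\le Y$ if every path meets $X$ no later than $Y$. Choose a maximal chain $X_1<\dots<X_b$ of separating pairs, possibly empty, and put $X_0=\{s\}$ and $X_{b+1}=\{t\}$. Since $\Phi$ is acyclic, an arc or vertex outside $X_i$ lies on the same side of $X_i$ on all paths through it. The chain therefore cuts $\Phi$ into segments $\Phi_i$, running from $X_i$ to $X_{i+1}$. Consecutive pairs may share a vertex.

In each segment, lower the capacity of the internal vertices to $m$. Every cut of the segment still has capacity at least $M$:

- Three vertices contribute at least $3m\ge M$.
- Two vertices and an arc contribute at least $2m+1=M$.
- A cut consisting of just two vertices is $X_i$ or $X_{i+1}$, by maximality.
- A cut with one vertex has at least $m+1$ arcs, because $f_0$ crosses it.
- A cut with no vertex has at least $M$ arcs.

Choose a rational flow of value $M$ in each segment under these capacities. The vertices of the pairs carry exactly $M/2$, so the flows join into one flow.

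By integrality, each segment flow is a convex combination of frames, obtained by rounding the arc values and throughputs up or down. We regard this combination as a random frame. Each vertex of a pair has degree $m+1$ with probability $\frac12$.

### Step 3: Joining the Segments

We construct weights of total $M$ on the matchings of $\Phi_0\cup\dots\cup\Phi_{i-1}$, by induction on $i$. For $1\le i\le b$, each vertex of $X_i$ will listen for weight $M/2$. Both will listen together for some weight $\omega\in[1,m]$. For $i=1$, average the colorings given by Lemma B.1.

Suppose that $X_i$ and $X_{i+1}$ are disjoint. Each vertex of $X_i$ must transmit exactly when it does not listen, so both must transmit together for weight $\omega$. Color the random frame of $\Phi_i$ with a random initial overlap $j\in\{1,\dots,m\}$ of mean $\omega$.

Suppose instead that $X_i=\{u,v\}$ shares $u$ with $X_{i+1}$. The dummy arcs will record when $u$ listens. The vertex $v$ must transmit during weight $M/2-\omega\in[\frac12,m-\frac12]$ of that time. Choose a random $j\in\{0,\dots,m\}$ with this mean. For $M=3$ we have $\omega=1$, and the rule in case 3 of Lemma B.1 has the required mean $\frac12$.

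In either case, sort the old matchings into four classes according to which vertices of $X_i$ listen. Sort the new color classes according to which of these vertices have an arc in them. Match listening with the absence of an outgoing arc, except that a shared vertex listens when it has a dummy arc. By the choice of $j$, corresponding classes have equal total weight.

Couple corresponding classes in proportion to their weights, take unions, and discard the dummy arcs. The unions are matchings. The new value of $\omega$ is the mean final overlap, which lies in $[1,m]$ by Lemma B.1. This completes the induction.

The resulting schedule has $N=F=M$. Let $U_i$ be the set of tails of arcs of $\Phi_i$. After the later segments are deleted, the schedule is a convex combination of colored frames of $\Phi_i$, with an old matching attached to each color. Old arcs have no tail in $U_i$ and share no head with an arc of $\Phi_i$. Each of these families is therefore $U_i$-triangular, and the schedule is triangular. ∎
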